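\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lt}{L^2(\bR)}
\newcommand{\Ht}{H^2(\bR)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Strange limits and balls of Beurling projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B38, 46E20, 52A20}

\begin{abstract}
  A theorem of Levene and Power identifies the strong limit, as
  $k\to\infty$, of the projections onto the subspaces $e^{ik\psi}\Ht$
  of $\Lt$. A short proof is given, based on one convolution and
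  dominated convergence, which requires only that $\psi'$ exist and be
  nonzero almost everywhere. Their description of the closure of an
  $n$-parameter manifold $\M$ of such projections follows in the same
  generality. A convexity argument then shows that the closures of
  $\M$ and $\M\cup\M^\perp$ are always an $n$-ball and an $n$-sphere,
  which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ht$ be the Hardy space of the upper half plane, viewed inside
$\Lt$, and let $[\K]$ denote the orthogonal projection onto a closed
subspace~$\K$. Real functions $f_1,\dots,f_n$ on the line determine a
family of projections
\[
\M=\{[e^{i(\lambda_1f_1+\dots+\lambda_nf_n)}\Ht]:\lambda\in\bR^n\},
\]
and one may ask for its closure in the strong operator topology. In
their study of translation, multiplication and dilation semigroups,
Katavolos and Power~\cite{KP1}, \cite{KP2} found that such closures
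can contain projections of a quite different kind, namely the
``strange limits'' $[L^2(E)]$ with $E\subseteq\bR$.

The general result is due to Levene and Power~\cite{LP}. Their
Theorem~3.4 states that if $\psi$ is admissible, in a sense recalled
below, then
\[
[e^{ik\psi}\Ht]\to[L^2(\{\psi'<0\})]\quad\text{strongly as }k\to\infty,
\]
and their Theorem~4.2 deduces a description of $\overline\M$. The
proof estimates oscillatory integrals by integrating by parts and
keeping count of the sign changes of~$\psi''$. A weak compactness
argument then passes from characteristic functions of intervals to
general vectors, and a uniform version of the estimate deals with
varying phases. We have found no other proof of these theorems in the
literature.

In Section~\ref{sec:limits} we prove the limit theorem by writing down
vectors in $e^{ik\psi}\Ht$ whose limits are dense in
$L^2(\{\psi'<0\})$. The phase enters only through the definition of
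its derivative. No oscillatory integral estimate, compactness argument
or spectral theory is needed, and fixed and varying phases are treated
together.

The two ingredients are familiar elsewhere. The first is that a
translation by $t/k$, conjugated by $e^{ik\psi}$, tends to
multiplication by $e^{it\psi'}$. This is the calculation by which
Werner~\cite[Section~4.8]{Wer} finds the classical limit of a WKB
state; see also Lions and Paul~\cite{LiPa}. The second is to average
translations against a kernel with one-sided spectrum, as in the
theory of spectral subspaces (Arveson~\cite{Arv}).

In Section~\ref{sec:closures} we obtain the closure of $\M$ and
determine its topology. Levene and Power show that $\overline\M$ is a
closed ball when $n=2$ and in several examples with $n=3$, by
analysing a quotient of the ball case by case, and they ask
in~\cite[Remark~4.14]{LP} whether this is always so. We show that it
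is, by mapping $\overline\M$ homeomorphically onto a convex body. The
map is a variant of the moment map of toric geometry
(Fulton~\cite[Section~4.2]{Ful}), which Ji and Schilling~\cite{JS}
have used in a similar way to identify horofunction compactifications
with dual unit balls. Its analogue for finite sums is the expectation
map of logistic regression; see Dowty~\cite[Section~7.3]{Dow}.

The proofs use only basic facts about the Fourier transform, the
Lebesgue integral and compact spaces, and no result from the papers
above. We do not consider the unitary classification problems
of~\cite[Section~5]{LP}.

\section{Phases and subspace manifolds}

We begin with the hypotheses and their relation to those of~\cite{LP}.
All functions and sets are Lebesgue measurable.

With the convention
$Fg(\xi)=(2\pi)^{-1/2}\int g(x)e^{-ix\xi}\,dx$ for the
Fourier-Plancherel transform, we have $\Ht=F^*L^2(0,\infty)$. Thus
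complex conjugation maps $\Ht$ onto $\Ht^\perp$. We write $M_u$ for
multiplication by~$u$, and $D_tg(x)=g(x-t)$. For a set $\M$ of
projections, $\M^\perp$ consists of the projections $P^\perp=I-P$ with
$P\in\M$. Sets of projections carry the strong operator topology.

\begin{defn}
  (i) A function $\psi:\bR\to\bR$ is \emph{nondegenerate} if
  $\psi'(x)$ exists and is nonzero for almost every~$x$. In this case
  we put
  \[E(\psi)=\{x:\psi'(x)<0\}.\]

  (ii) An $n$-tuple $f=(f_1,\dots,f_n)$ of real functions is
  \emph{nondegenerate} if the function
  $\ip f\lambda=\sum_i\lambda_if_i$ is nondegenerate for each nonzero
  $\lambda\in\bR^n$. Its \emph{Beurling subspace manifold} is
  \[\M_f=\{[e^{i\ip f\lambda}\Ht]:\lambda\in\bR^n\}.\]
\end{defn}

\begin{eg}\label{eg:admissible}
  A function $\psi$ is admissible in the sense
  of~\cite[Definition~3.2]{LP} if, off a set with no accumulation
  points, $\psi$ is $C^2$, $\psi'\ne0$ and $\sgn\psi''$ is locally
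  constant. The exceptional set is countable, so $\psi$ is
  nondegenerate. For an admissible $n$-tuple,
  \cite[Definition~4.1]{LP} requires linear independence,
  admissibility of all nonzero linear combinations, and a locally
  uniform bound on the number of sign changes of their second
  derivatives. The first two conditions already give nondegeneracy.
  Hence everything below applies to admissible functions and tuples.
\end{eg}

\section{Strange limits by convolution}\label{sec:limits}

We shall need one integrable kernel whose Fourier transform is nonzero
precisely on the positive half-line. Let $\eta(\xi)=\xi e^{-\xi}$ for
$\xi>0$, let $\eta(\xi)=0$ for $\xi\le0$, and put
\[
h(t)=\frac1{2\pi}\int_\bR\eta(\xi)e^{it\xi}\,d\xi=\frac1{2\pi(1-it)^2}.
\]
Since $h$ is integrable and $\eta$ is continuous, Fourier inversion
gives
\begin{equation}\label{eq:kernel}
  \int_\bR h(t)e^{-it\xi}\,dt=\eta(\xi),\qquad\xi\in\bR.
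\end{equation}
For $k>0$ the convolution operator $g\mapsto\int h(t)D_{t/k}g\,dt$
therefore multiplies $Fg(\xi)$ by $\eta(\xi/k)$, and so it maps $\Lt$
into $\Ht$.

\begin{thm}\label{thm:limit}
  Let $\psi$ be nondegenerate and let $0<k_j\to\infty$. Then
  \[[e^{ik_j\psi}\Ht]\to[L^2(E(\psi))]\quad\text{strongly}.\]
  More generally, $[e^{ik_j\psi_j}\Ht]$ has this limit whenever the
  $\psi_j$ are real functions such that, for each $t\in\bR$,
  \begin{equation}\label{eq:quotient}
    k_j\big(\psi_j(x)-\psi_j(x-t/k_j)\big)\to t\psi'(x)
    \quad\text{for almost every }x.
  \end{equation}
\end{thm}

\begin{proof}
  Condition~\eqref{eq:quotient} holds when $\psi_j=\psi$, so we prove
  the second assertion. Put $u_j=e^{ik_j\psi_j}$ and
  $W_j(t)=M_{u_j}D_{t/k_j}M_{u_j}^*$. This unitary is the translation
  $D_{t/k_j}$ followed by multiplication by the unimodular function
  $u_j(x)\overline{u_j(x-t/k_j)}$. The translations tend strongly
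  to~$I$, and by~\eqref{eq:quotient} the functions tend to
  $e^{it\psi'}$ almost everywhere. Hence $W_j(t)g\to e^{it\psi'}g$ in
  norm, for every $t\in\bR$ and $g\in\Lt$.

  By the observation preceding the theorem, the vector
  \[
  g_j=\int_\bR h(t)W_j(t)g\,dt
     =u_j\int_\bR h(t)D_{t/k_j}(\overline{u_j}g)\,dt
  \]
  lies in $u_j\Ht$. By~\eqref{eq:kernel} with $\xi=-\psi'(x)$,
  \[
  \|g_j-\eta(-\psi')g\|\le
  \int_\bR|h(t)|\,\|W_j(t)g-e^{it\psi'}g\|\,dt\to0,
  \]
  the integrand being dominated by $2\|g\|\,|h(t)|$. The bounded
  function $\eta(-\psi')$ is positive on $E(\psi)$ and zero elsewhere,
  so the vectors $\eta(-\psi')g$ are dense in $L^2(E(\psi))$. Thus
  \begin{equation}\label{eq:dist}
    \dist(g,u_j\Ht)\to0\quad\text{for all }g\in L^2(E(\psi)).
  \end{equation}
  Applying this to $-\psi_j$ and $-\psi$ and taking complex
  conjugates, we get
  \[
  \dist\big(g,(u_j\Ht)^\perp\big)\to0
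  \quad\text{for all }g\in L^2(E(-\psi)).
  \]
  So $[u_j\Ht]g$ tends to $g$ on $L^2(E(\psi))$ and to $0$ on
  $L^2(E(-\psi))$. As $\psi'\ne0$ almost everywhere, these two spaces
  have direct sum $\Lt$.
\end{proof}

In view of Example~\ref{eg:admissible}, the first assertion contains
\cite[Theorem~3.4]{LP}. The second contains \cite[Corollary~3.5]{LP}:
if $\psi_j$ and $\psi$ are $C^1$ off a common closed null set and
$\psi_j'\to\psi'$ locally uniformly off that set,
then~\eqref{eq:quotient} follows from the mean value theorem.

Levene and Power also show, by approximating $B$ with unions of
intervals and diagonalising, that every projection $[L^2(B)]$ is a
strange limit \cite[Theorem~3.7]{LP}. Since Lipschitz phases are now
allowed, the powers of a single explicit function suffice.

\begin{cor}
  Let $B\subseteq\bR$ be measurable and let
  $\psi(x)=\int_0^x(1-2\chi_B(y))\,dy$. Then
  $[e^{ik\psi}\Ht]\to[L^2(B)]$ strongly as $k\to\infty$.
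\end{cor}

\begin{proof}
  By Lebesgue's differentiation theorem, $\psi'=1-2\chi_B$ almost
  everywhere. Now apply Theorem~\ref{thm:limit}.
\end{proof}

\begin{rem}
  The condition $\psi'\ne0$ cannot simply be dropped, as constant
  phases show. Also, once the groups $W_j(t)$ are known to converge,
  one could finish by appealing to the theorems of Trotter and Rellich
  on resolvents and spectral projections of unbounded self-adjoint
  operators \cite[Section~VIII.7]{RS}. The single integral
  defining~$g_j$ takes the place of that theory.
\end{rem}

\section{Closures, balls and spheres}\label{sec:closures}

We now parametrise the closure of $\M_f$ by a compact space, and then
compare it with a convex body parametrised by the same space.
Throughout, $f$ is a nondegenerate $n$-tuple.

Let $X$ be the radial compactification of $\bR^n$. This is the closed
ball obtained by adjoining a sphere
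$S_\infty=\{\infty\omega:\omega\in S^{n-1}\}$, where a sequence
$\lambda_j$ in $\bR^n$ tends to $\infty\omega$ when
$|\lambda_j|\to\infty$ and $\lambda_j/|\lambda_j|\to\omega$. Define
$\theta$ on $X$ by
\[
\theta(\lambda)=[e^{i\ip f\lambda}\Ht],\qquad
\theta(\infty\omega)=[L^2(E(\ip f\omega))].
\]
The next result contains \cite[Theorem~4.2]{LP}.

\begin{thm}\label{thm:closure}
  The map $\theta$ is continuous on $X$, and the closure of $\M_f$ is
  the compact set
  \[
  \overline{\M_f}=\theta(X)=
  \M_f\cup\{[L^2(E(\ip f\lambda))]:\lambda\in\bR^n\setminus\{0\}\}.
  \]
\end{thm}

\begin{proof}
  There are three kinds of sequence to check. If $\lambda_j\to\lambda$
  in $\bR^n$ then $e^{i\ip f{\lambda_j}}\to e^{i\ip f\lambda}$
  pointwise. If $\omega_j\to\omega$ in $S^{n-1}$ then
  $\sgn\ip{f'}{\omega_j}\to\sgn\ip{f'}\omega$ wherever
  $\ip{f'}\omega\ne0$, hence almost everywhere. In both cases the
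  corresponding projections converge, by dominated convergence.
  Finally, if $\lambda_j\to\infty\omega$, put $k_j=|\lambda_j|$ and
  $\psi_j=\ip f{\lambda_j/k_j}$. The left side of~\eqref{eq:quotient}
  is then
  \[\big\langle k_j\big(f(x)-f(x-t/k_j)\big),\lambda_j/k_j\big\rangle,\]
  which tends to $t\ip{f'(x)}\omega$ wherever $f'(x)$ exists. So
  $\theta(\lambda_j)\to\theta(\infty\omega)$ by
  Theorem~\ref{thm:limit}.

  Thus $\theta(X)$ is compact, hence closed, and $\M_f=\theta(\bR^n)$
  is dense in it.
\end{proof}

To find the topology of this set we need to know which points $\theta$
identifies.

\begin{lem}\label{lem:fibres}
  The sets $\M_f$, $\M_f^\perp$ and $\theta(S_\infty)$ are pairwise
  disjoint, and $\theta$ is injective on $\bR^n$.
\end{lem}

\begin{proof}
  Multiplication by $e^{ix}$ shifts Fourier transforms one unit to the
  right. For unimodular $u$ it therefore maps $u\Ht$ onto a strictly
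  smaller space and $(u\Ht)^\perp$ onto a strictly larger one, while
  it maps each $L^2(E)$ onto itself. This proves disjointness.

  If $\theta(\lambda)=\theta(\mu)$ then
  $e^{i\ip f{\lambda-\mu}}\Ht=\Ht$, so
  $\theta(j(\lambda-\mu))=\theta(0)$ for $j=1,2,\dots$. Were
  $\lambda\ne\mu$, letting $j\to\infty$ would put $\theta(0)$ in
  $\theta(S_\infty)$, contrary to disjointness.
\end{proof}

Let $v=f'/|f'|$, which is defined almost everywhere, and let $\nu$ be
the probability measure $dx/\big(\pi(1+x^2)\big)$. By nondegeneracy,
\[p(\lambda)=\int|\ip v\lambda|\,d\nu\]
is a norm on $\bR^n$. Let
$q(z)=\max\{\ip z\omega/p(\omega):\omega\in S^{n-1}\}$ be the dual
norm and let $Z=\{z:q(z)\le1\}$. (Convex bodies of this form are known
as zonoids; see Bolker~\cite{Bol}.) Define $\Phi:X\to\bR^n$ by
\[
\Phi(a)=\int s_a\,v\,d\nu,\quad\text{where}\quad
s_\lambda=\tanh\ip v\lambda,\quad s_{\infty\omega}=\sgn\ip v\omega.
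\]

\begin{lem}\label{lem:convex}
  The map $\Phi$ is continuous, and it maps $\bR^n$ onto the interior
  of $Z$ and $S_\infty$ onto the boundary of $Z$. Moreover,
  $\Phi(a)=\Phi(b)$ if and only if $\theta(a)=\theta(b)$.
\end{lem}

\begin{proof}
  If $a_j\to a$ in $X$ then $s_{a_j}\to s_a$ almost everywhere, by
  nondegeneracy, so $\Phi$ is continuous by dominated convergence. For
  $a\in X$ and $\omega\in S^{n-1}$ we have $|s_a|\le1$ and
  $\ip v\omega\ne0$ almost everywhere, so
  \begin{equation}\label{eq:support}
    \ip{\Phi(a)}\omega=\int s_a\ip v\omega\,d\nu\le p(\omega),
  \end{equation}
  with equality if and only if $s_a=s_{\infty\omega}$ almost
  everywhere. As $|\tanh|<1$, it follows that $q\circ\Phi<1$ on
  $\bR^n$ and $q\circ\Phi=1$ on $S_\infty$.

  Suppose that $q(z)<1$. The function
  \[L(\lambda)=\int\log\cosh\ip v\lambda\,d\nu-\ip z\lambda\]
  satisfies $L(\lambda)\ge(1-q(z))p(\lambda)-\log2$, so it attains a
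  minimum on $\bR^n$. There its gradient $\Phi(\lambda)-z$ vanishes.
  Hence $\Phi(\bR^n)$ is the interior of $Z$. The compact set
  $\Phi(X)$ is then all of $Z$, and $\Phi(S_\infty)$ is its boundary.

  We claim that $\Phi(a)=\Phi(b)$ if and only if $s_a=s_b$ almost
  everywhere. Suppose that $\Phi(a)=\Phi(b)$. If one of the points is
  $\infty\omega$ then equality holds in~\eqref{eq:support} for both,
  so $s_a=s_b$. If both lie in $\bR^n$ then
  \[
  0=\ip{\Phi(a)-\Phi(b)}{a-b}
   =\int\big(\tanh\ip va-\tanh\ip vb\big)\ip v{a-b}\,d\nu.
  \]
  For $a\ne b$ the integrand is positive almost everywhere, so $a=b$.
  The converse is immediate. Finally, $s_a=s_b$ almost everywhere
  precisely when $a=b\in\bR^n$, or when $a,b\in S_\infty$ and
  $\theta(a)=\theta(b)$. By Lemma~\ref{lem:fibres} this is equivalent
  to $\theta(a)=\theta(b)$.
\end{proof}

\begin{thm}\label{thm:ball}
  For every nondegenerate $n$-tuple $f$, the formula
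  $\Psi(\theta(a))=\Phi(a)$ defines a homeomorphism $\Psi$ of
  $\overline{\M_f}$ onto the closed $n$-ball $Z$, which carries $\M_f$
  onto the interior. The closure $\Sigma_f$ of $\M_f\cup\M_f^\perp$ is
  homeomorphic to $S^n$, with $P\mapsto P^\perp$ corresponding to the
  antipodal map.
\end{thm}

\begin{proof}
  The maps $\theta:X\to\overline{\M_f}$ and $\Phi:X\to Z$ are
  continuous surjections between compact Hausdorff spaces, so they are
  quotient maps. By Lemma~\ref{lem:convex} they have the same fibres,
  and the first assertion follows.

  Complementation is a homeomorphism, so $\Sigma_f$ is the union of
  the compact sets $\theta(X)$ and $\theta(X)^\perp$. Since
  $\theta(\infty\omega)^\perp=\theta(\infty(-\omega))$,
  Lemma~\ref{lem:fibres} shows that they meet exactly in
  $\theta(S_\infty)$. For $P\in\theta(X)$ put
  \[G(P)=\big(\Psi(P),\,1-q(\Psi(P))\big),\qquad G(P^\perp)=-G(P).\]
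  These formulae agree on $\theta(S_\infty)$, where $q(\Psi(P))=1$ and
  $\Psi(P^\perp)=-\Psi(P)$. They map $\theta(X)$ and $\theta(X)^\perp$
  homeomorphically onto the closed upper and lower halves of
  \[\{(z,t)\in\bR^n\times\bR:q(z)+|t|=1\},\]
  with $\theta(S_\infty)$ going onto the equator. So $G$ is a
  homeomorphism of $\Sigma_f$ onto the unit sphere of a norm on
  $\bR^{n+1}$, and radial projection onto $S^n$ completes the proof.
\end{proof}

\begin{eg}
  For $f=(x,x^2/2)$ the set $\Sigma_f$ is the Fourier-Plancherel
  sphere of~\cite{KP2}. Substituting $x=\tan\alpha$ gives
  $v=(\cos\alpha,\sin\alpha)$ and $d\nu=d\alpha/\pi$, so
  $p(\lambda)=2|\lambda|/\pi$ and $Z$ is the round disc of radius
  $2/\pi$. Its boundary point $2\omega/\pi$ represents the projection
  onto $L^2(\{x:\omega_1+\omega_2x<0\})$.
\end{eg}

\begin{eg}
  If $f_1',\dots,f_n'$ are linearly independent rational functions
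  then $f$ is nondegenerate, since a nonzero rational function has
  finitely many zeros. Theorem~\ref{thm:ball} therefore gives all the
  balls and spheres of \cite[Examples~4.9--4.13]{LP} with no further
  calculation. These include the hyperbolic $3$-sphere, for which
  $f=(x,\log|x|,-x^{-1})$.
\end{eg}

\end{document}
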